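# The Karhunen–Loève basis is optimal for nonlinear approximation in large effective dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mallat and Zeitouni conjectured in 2000 that the Karhunen–Loève basis minimizes the mean square error of best $m$-term approximation of a Gaussian vector. We prove the conjecture whenever an explicit effective dimension exceeds an absolute constant. This covers every Gaussian field with polynomially decaying spectrum for all large $m$. We also prove it for every $m$ when the condition number is bounded and the dimension is large. With no assumptions, we prove it up to one extra term. As an application, we find the exact asymptotics of the best-basis nonlinear complexity of additive random fields.

## 1. Introduction

Let $Y$ be a centered Gaussian element of a separable real Hilbert space, with covariance $\Sigma$ and eigenvalues $\lambda_1\ge\lambda_2\ge\dots$. An eigenbasis of $\Sigma$ is called a Karhunen–Loève (KL) basis. It is optimal for linear approximation. This fact underlies the theory of average case complexity, including the work of Khartov and Zani [KZ] on additive fields.

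In nonlinear approximation one keeps the $m$ largest coefficients of each realization. For an orthonormal basis $e=(e_i)$, put
$$E_m(e)=\mathbb E\min_{|J|\le m}\sum_{i\notin J}\langle Y,e_i\rangle^2 ,$$
and let $r_m$ be the value for a KL basis.

**Conjecture** (Mallat–Zeitouni [MZ]; also [Ba, Open Problem 1.1]). $E_m(e)\ge r_m$ for all $e$ and $m$.

### Previous results

- Mallat and Zeitouni proved the case $m=1$. An example of van Handel in [MZ] shows that their method, replacing the coordinates by independent ones with the same variances, fails for $m=2$.
- Litvak and Tikhomirov [LT] proved $r_m\le C\,E_m(e)$ with an unspecified universal constant. For $m=n-1$ in dimension $n$, the constant $6$ follows from [GLSW].
- Gao, Ji and Liu [GJL] proved in 2026 that the retained energy $\operatorname{tr}\Sigma-E_m(e)$ is at most $1+O(m^{-1/2})$ times its KL value. They record the exact conjecture as open.

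### New results

Throughout, $g$ is a standard Gaussian variable and $\xi=g^2$. We assume $1\le m<\operatorname{rank}\Sigma$, since the other cases are trivial. Define the *threshold* $t_m>0$ and the *effective dimension* $D_m$ by
$$p_i=\mathbb P(\lambda_i\xi>t_m),\qquad \sum_i p_i=m,\qquad D_m=\sum_i p_i(1-p_i).$$

**Theorem 1.** *There is an absolute constant $C_0$ such that, if $D_m>C_0$, then*
$$E_m(e)\ge r_m\quad\text{for every orthonormal basis } e.$$
*In finite dimension with $\Sigma$ invertible, equality holds only for KL bases. The hypothesis is satisfied whenever*
$$j^2\lambda_{m+j}\ge 16C_0^2\,\lambda_{m+1-j}\quad\text{for some }1\le j\le m. \tag{1}$$

Thus the conjecture holds for all large $m$ if $\lambda_{i+1}/\lambda_i\to1$ (take $j$ large and fixed), or if $\lambda_i\asymp i^{-\alpha}(\log i)^\beta$ (take $j=\lfloor m/2\rfloor$). Examples are Brownian motion, fractional Brownian motion and the Brownian sheets.

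**Theorem 2.** *For every $\kappa\ge1$ there is $n_0(\kappa)$ such that, in dimension $n\ge n_0(\kappa)$, the conjecture holds for all $m$ whenever $\lambda_1/\lambda_n\le\kappa$.*

**Theorem 3.** *For every $\Sigma$, $m$ and $e$,*
$$E_m(e)\ge\tfrac16\,(r_m+4r_{m+1}+r_{m+2}).$$

The differences $r_j-r_{j+1}$ are nonincreasing, so Theorem 3 has three consequences.

- $E_m(e)\ge r_{m+1}$: the KL basis with one extra term is at least as good as any basis.
- The Litvak–Tikhomirov inequality holds with $C=6$.
- The factor of Gao, Ji and Liu improves to $1+1/m$.

Section 6 applies these results to additive fields.

We do not prove the conjecture in full. When $D_m\le C_0$ and Theorem 2 does not apply, we obtain only Theorem 3. The constant $C_0$ given by our proof is very large.

The threshold bound (3) below is from [GJL]. Theorem 3 resembles Szegedy's theorem on priority sampling with one extra sample [Sz], which we do not use. We use standard majorization facts [Bh], the sequential quantile coupling of Knothe and Rosenblatt, and Harris's inequality [Ha]: an increasing and a decreasing function of independent variables have nonpositive covariance.

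## 2. Notation and the threshold bound

It suffices to treat $Y\sim N(0,\Sigma)$ in $\mathbb R^n$, with $\Sigma$ invertible and $e$ the standard basis. Indeed, project $Y$ onto the first $n$ basis vectors and add a small independent nondegenerate Gaussian vector. The resulting vectors converge to $Y$ in $L^2$, and their eigenvalue sequences converge in $\ell_1$. Hence $E_m(e)$, $r_j$, $t_m$ and $D_m$ converge, as does the quantity $\mathcal L_m$ in (5).

For $w\in\mathbb R_+^n$, let $\tau_j$ be its $j$-th largest entry and $S(w)=\tau_1+\dots+\tau_m$. A superscript $(i)$ means that coordinate $i$ has been deleted. Then
$$S(w)\le mu+\sum_i(w_i-u)_+,\qquad S(w)=S(w^{(i)})+(w_i-\tau_m^{(i)})_+ . \tag{2}$$
The inequality is an equality for $u\in[\tau_{m+1},\tau_m]$.

For $z\in(0,\infty)^n$, the *$z$-system* is the vector $(z_i\xi_i)$, where the $\xi_i$ are independent copies of $\xi$. Let $N_u$ count its entries above $u$. Put
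$$\mu_z(u)=\mathbb EN_u,\qquad G(z)=\mathbb E\,S(z_1\xi_1,\dots,z_n\xi_n),$$
$$\psi_u(y)=\mathbb E(y\xi-u)_+,\qquad L_z(u)=mu+\sum_i\psi_u(z_i).$$
The function $\mu_z$ is decreasing and convex, and $L_z'=m-\mu_z$.

Let $F=\mathbb E\,S(Y_1^2,\dots,Y_n^2)$. Then $E_m(e)=\operatorname{tr}\Sigma-F$, and the conjecture says $F\le G(\lambda)$. Let $d_i=\Sigma_{ii}$. Since $\psi_u$ is convex and $\lambda$ majorizes $d$, (2) gives
$$F\le L_d(u)\le L_\lambda(u)\qquad(u>0). \tag{3}$$
Direct calculation gives
$$\psi_u'(y)=\mathbb E[\xi;\,y\xi>u],\qquad 
y\psi_u''(y)=\frac{(u/y)^{3/2}e^{-u/2y}}{\sqrt{2\pi}}=\tfrac12\mathbb E[\xi(\xi-3);\,y\xi>u]. \tag{4}$$
We will also use that $s\mapsto\mathbb P(|g|>s)$ is log-concave. The letters $c,C$ denote positive absolute constants.

## 3. Proof of Theorem 3

Write $t=t_m$ and work with the $\lambda$-system. By (3),
$$E_m(e)\ge\mathcal L_m:=\operatorname{tr}\Sigma-L_\lambda(t)=\int_0^t(\mathbb EN_u-m)\,du=\sum_i\mathbb E[\lambda_i\xi;\,\lambda_i\xi\le t]. \tag{5}$$
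We prove
$$\mathcal L_m\ge\tfrac16(r_m+4r_{m+1}+r_{m+2})\ge r_{m+1}. \tag{6}$$
The second inequality holds because $r_j-r_{j+1}=\mathbb E\tau_{j+1}$ is nonincreasing.

Set $\Phi_0(y)=(y-m)_+$ and $\Phi_{k+1}(y)=\int_{y-1}^y\Phi_k$. At integers $N$,
$$6\Phi_2(N)=(N-m)_++4(N-m-1)_++(N-m-2)_+ .$$
Since $r_j=\int_0^\infty\mathbb E(N_u-j)_+\,du$, we must show
$$\int_0^t\mathbb E[\Phi_2(N_u)-N_u+m]\,du+\int_t^\infty\mathbb E\Phi_2(N_u)\,du\le0. \tag{7}$$

**Reduction to exponential variables.** Choose $c_i$ with $e^{-c_i\sqrt t}=p_i$. By log-concavity, $\mathbb P(\lambda_i\xi>u)$ is at least $e^{-c_i\sqrt u}$ for $u\le t$, and at most $e^{-c_i\sqrt u}$ for $u\ge t$. Also $\Phi_2(y)$ is nondecreasing and $\Phi_2(y)-y$ is nonincreasing. So the left side of (7) can only increase if the variables $\sqrt{\lambda_i\xi_i}$ are replaced by independent exponential lifetimes with rates $c_i$.

Let $J_s$ be the set of indices alive at time $s$. For a set $J$ of indices, define
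$$\mu_J(s)=\sum_{i\in J}e^{-c_is},\qquad h_0(J)=\int_0^\infty s\,\Phi_0(\mu_J(s))\,ds,\qquad h_1(J)=\int_0^\infty\Phi_1(\mu_J(s))\,ds.$$
After the substitution $u=s^2$, the required inequality is
$$\int_0^\infty s\,\mathbb E\Phi_2(|J_s|)\,ds\le h_0(\{1,\dots,n\}). \tag{8}$$

**The exponential case.** Put $\mathcal Dh(J)=\sum_{i\in J}c_i\,[h(J)-h(J\setminus\{i\})]$. For $0\le p\le1$, convexity gives
$$\Phi_k(y)-\Phi_k(y-p)\ge p\,[\Phi_k(y)-\Phi_k(y-1)]=p\,\Phi_{k+1}'(y).$$
Taking $p=e^{-c_is}$, we obtain
$$\mathcal Dh_0(J)\ge-\int_0^\infty s\,\mu_J'\,\Phi_1'(\mu_J)\,ds=h_1(J),\qquad 
\mathcal Dh_1(J)\ge-\int_0^\infty\mu_J'\,\Phi_2'(\mu_J)\,ds=\Phi_2(|J|).$$
The Markov chain $J_s$ has generator $-\mathcal D$. Hence $h(J)=\mathbb E_J\int_0^\infty\mathcal Dh(J_s)\,ds$ whenever $h(\varnothing)=0$. Applying this twice gives
$$h_0(\{1,\dots,n\})\ge\int_0^\infty\!\!\int_v^\infty\mathbb E\Phi_2(|J_s|)\,ds\,dv,$$
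which is (8). ∎

## 4. Proof of Theorem 1

We construct reference variances $x$ and a number $B\ge0$ that measures how far $\Sigma$ is from diagonal. Assuming $F\ge G(\lambda)$, we show that, as $D_m\to\infty$,
$$G(\lambda)\ge G(x)+c_0B\qquad\text{and}\qquad F\le G(x)+o(1)\,B.$$
The error is proportional to the gain, which is why the conclusion is exact.

### 4.1 Reference variances

Fix $\delta=10^{-4}$ and $a=0.95\,\delta/2$. Define $\chi$ and $\theta$ by $\chi(0)=\theta(0)=0$ and
$$\chi'(y)=\min(y/\delta,1)^{50},\qquad \theta'=\omega\chi',\qquad \omega(y)=-(y\vee a)^{-3/2}.$$
Call $\zeta$ *$\chi$-convex* if it is a convex function of $\chi$, that is, if $\zeta'/\chi'$ is nondecreasing. The function $\theta$ is $\chi$-convex.

Let $\nu_i$ be the spectral measure of $\Sigma$ at $e_i$, so that $\int\zeta\,d\nu_i=\zeta(\Sigma)_{ii}$. Define $x_i$, $B_i$ and $B$ by
$$\chi(x_i)=\int\chi\,d\nu_i,\qquad B_i=\int\theta\,d\nu_i-\theta(x_i),\qquad B=\sum_iB_i=\sum_i[\theta(\lambda_i)-\theta(x_i)].$$
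Jensen's inequality gives $x_i\ge d_i$ and $B_i\ge0$. Order the coordinates so that $x_1\ge\dots\ge x_n$.

Define the *path* $z(s)$, $0\le s\le1$, from $x$ to $\lambda$ by
$$\chi(z_i(s))=(1-s)\chi(x_i)+s\chi(\lambda_i).$$
By Schur's theorem applied to $\chi(\Sigma)$, the sums $\Pi_j=\sum_{i\le j}[\chi(\lambda_i)-\chi(x_i)]$ are nonnegative, and $\Pi_n=0$. For a $C^1$ function $\Theta$, summation by parts gives
$$\frac d{ds}\Theta(z(s))=\sum_{j<n}(\Psi_j-\Psi_{j+1})\Pi_j,\qquad \Psi_j=\frac{\partial_j\Theta(z(s))}{\chi'(z_j(s))}. \tag{9}$$
In particular, $\sum_i\zeta(z_i(s))$ is nondecreasing in $s$ when $\zeta$ is $\chi$-convex.

### 4.2 Location of the order statistics

**Lemma 4.** *In any $z$-system let $\Gamma(u)=\mathbb P(\tau_j\le u)$, and let $w,b>0$.*

*(a) If $\mu_z(w)\le j-2b$, then $1-\Gamma(u)\le(w/u)^b$ for $u\ge w$.*

*(b) If $\mu_z(w)\ge j+2b$, then $u\Gamma'(u)\ge b\Gamma(u)$ and $\Gamma(u)\le(u/w)^b$ for $u\le w$.*

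*Proof.* Let $q_i(u)=\mathbb P(z_i\xi>u)$. Log-concavity gives $-2uq_i'\ge-q_i\log q_i\ge q_i(1-q_i)$. Therefore
$$2u\Gamma'(u)\ge\sum_iq_i(1-q_i)\,\mathbb P(N_u^{(i)}=j-1)=\operatorname{Cov}(N_u,\mathbf 1_{\{N_u\ge j\}}).$$
This covariance is at least $(j-\mu_z(u))(1-\Gamma(u))$, and at least $(\mu_z(u)-j)\Gamma(u)$. Integrate these differential inequalities. ∎

**Lemma 5.** *Suppose that $t_m=1$, that $F\ge G(\lambda)$, and that $D=D_m$ exceeds a large absolute constant. Then every $z$ on the path satisfies*
$$\mu_z(1/4)\ge m+D/80,\qquad\mu_z(2)\le m-D/80.$$

*Proof.* Log-concavity gives $\mathbb P(\lambda_i\xi>3/2)\le p_i^{\sqrt{3/2}}\le p_i-p_i(1-p_i)/6$. Hence $\mu_\lambda(3/2)\le m-D/6$, and so
$$L_\lambda(2)\ge L_\lambda(1)+D/12.$$
Lemma 4(a) with $w=3/2$ and $b=4$ gives $\mathbb E\tau_{m+1}\le2$ in the $\lambda$-system. By (6), $L_\lambda(1)\le G(\lambda)+2\le F+2$.

By (4), $y\psi_u''\ge200\psi_u'$ for $y\le\delta$ and $u\ge1/2$. Also $\psi_2''\le3\psi_1''$ everywhere. It follows that $\psi_{1/2}$, $\psi_1$ and $4\psi_1-\psi_2$ are $\chi$-convex. The first two, together with (3), give
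$$L_\lambda(1)-2\le F\le L_x(u)\le L_z(u)\le L_\lambda(u)\qquad(u=\tfrac12,\,1).$$
The third gives $L_z(2)\ge L_\lambda(2)-4[L_\lambda(1)-L_z(1)]\ge L_\lambda(2)-8$.

Since $L_z$ is convex,
$$m-\mu_z(2)\ge L_z(2)-L_z(1)\ge D/12-8,\qquad m-\mu_z(\tfrac12)\le2[L_z(1)-L_z(\tfrac12)]\le4.$$
Finally, convexity of $\mu_z$ gives $\mu_z(\tfrac14)-\mu_z(\tfrac12)\ge\tfrac16[\mu_z(\tfrac12)-\mu_z(2)]\ge D/72-2$. ∎

### 4.3 The gain from diagonalization

**Lemma 6.** *If $\mu_z(1/4)\ge m+2001$ along the path, then $G(\lambda)\ge G(x)$. If also $\mu_z(2)\le m-2000$ along the path, then*
$$G(\lambda)\ge G(x)+c_0B$$
*for an absolute $c_0>0$, with strict inequality unless $\Sigma$ is diagonal.*

*Proof.* Fix $z$ on the path. By (2),
$$\partial_iG(z)=\varphi_i(z_i),\qquad \varphi_i(y)=\mathbb E\,\psi'_{\tau_m^{(i)}}(y)=\mathbb E[\xi\,\Gamma_i(y\xi)],$$
where $\Gamma_i$ is the distribution function of $\tau_m^{(i)}$. If $z_i\ge z_j$, then $\tau_m^{(i)}$ is stochastically at most $\tau_m^{(j)}$. Thus
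$$z_i\ge z_j\quad\Longrightarrow\quad\varphi_i\ge\varphi_j. \tag{10}$$

Fix $i$, write $\varphi=\varphi_i$, and let $y\le\delta$. Split $\varphi(y)=\varphi_-+\varphi_+$ according to whether $y\xi\le1/4$ or $y\xi>1/4$. Deleting a coordinate lowers $\mu_z$ by at most $1$, so Lemma 4(b) with $b=1000$ gives
$$y\varphi'(y)=\mathbb E[\xi\cdot y\xi\,\Gamma_i'(y\xi)]\ge1000\varphi_-.$$
On the other hand, (4) gives
$$y\varphi'(y)=\tfrac12\mathbb E[\xi(\xi-3)\Gamma_i(y\xi)]\ge1250\varphi_+-\tfrac32\varphi.$$
Adding these shows that $y\varphi'\ge100\varphi$ on $(0,\delta]$. Consequently $(\varphi/\chi')'\ge\varphi'/2>0$ for all $y\ne\delta$.

Under the second hypothesis, Lemma 4 gives $\mathbb P(1/8\le\tau_m^{(i)}\le4)\ge1/2$. Then (4) yields $\varphi'(y)\ge4c_0y^{-5/2}$ for $y\ge a$, with $c_0>0$ absolute. So $\varphi/\chi'-c_0\omega$ is strictly increasing. Without the second hypothesis, the same holds with $c_0=0$.

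Apply (9) to $\Theta(z)=G(z)-c_0\sum_i\theta(z_i)$. By (10), $\Psi_j\ge\Psi_{j+1}$, strictly if $z_j>z_{j+1}$. This proves both inequalities.

For strictness, suppose $x\ne\lambda$. Then $\sum_i\chi(z_i(s))^2$ is strictly convex and nondecreasing in $s$, so its derivative is positive for $s>0$. By (9), some $j$ has $\Pi_j>0$ and $z_j(s)>z_{j+1}(s)$. Hence $\Theta$ increases strictly. If instead $x=\lambda$, then $\chi(\Sigma)$ and its diagonal have the same Hilbert–Schmidt norm, so $\Sigma$ is diagonal. ∎

### 4.4 A dominating Gaussian vector

Small eigenvalues can make a coordinate of $Y$ almost predictable from the others. We remove this effect by adding noise. Put
$$A=\{i:x_i>\delta/2\},\qquad T=\{i:x_i\le\delta/2\}.$$
The indices in $A$ precede those in $T$.

**Lemma 7.** *There is a centered Gaussian vector $\tilde Y$ with covariance $\succeq\Sigma$ and the following properties.*

*(a) For $i\in A$, $\operatorname{Var}\tilde Y_i\le x_i$. The conditional variances $\sigma_i^2=\operatorname{Var}(\tilde Y_i\mid\tilde Y_1,\dots,\tilde Y_{i-1})$ are positive, and*
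$$\sum_{i\in A}(\sigma_i^{-1}-x_i^{-1/2})\le CB.$$

*(b) For $i\in T$, $\tilde Y_i=\sigma_ig_i+\eta_i+V_i$, with all variables jointly Gaussian and centered. The $g_i$ are independent standard Gaussians, independent of $(\tilde Y_A,V)$. Each $\eta_i$ is a linear combination of the $g_j$ with $j\in T$, $j<i$. With $s_i=\mathbb E\eta_i^2+\mathbb EV_i^2$,*
$$\sigma_i^2\ge0.95x_i,\qquad\sigma_i^2+8s_i\le x_i,\qquad\sum_{i\in T}\mathbb EV_i^2\le CB.$$

*If $\lambda_1\le\delta/2$, then $A=\varnothing$ and $V=0$.*

*Proof.* **Construction.** Let $a_i=0.95\min(x_i,\delta/2)$. This sequence is nonincreasing and equals $a$ on $A$. Let $P_y$ be the coordinate projection onto $\{i:a_i>y\}$, and $Q_y$ the spectral projection of $\Sigma$ for $[0,y]$. Set
$$K=(\Sigma\wedge\delta)+\int_0^aP_yQ_yP_y\,dy\ \succeq\ \Sigma\wedge\delta .$$
For $j\le i$,
$$K_{ij}=f_i(\Sigma)_{ij},\qquad f_i(y)=(y\wedge\delta)\vee a_i. \tag{11}$$
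In particular $K_{AA}\succeq aI$ and $K_{ii}\ge a_i$.

Write $K=K_0+K_1+K_1^{\mathsf T}$, where $K_0=K_{AA}\oplus\operatorname{diag}(K_{ii})_{i\in T}$ and $K_1$ is strictly lower triangular. Take independent $Z\sim N(0,K_0)$ and $U\sim N(0,(\Sigma-\delta)_+)$. Following the symmetric Gauss–Seidel factorization, put
$$\tilde Y=(I+K_1K_0^{-1})Z+U.$$
Its covariance is $K+K_1K_0^{-1}K_1^{\mathsf T}+(\Sigma-\delta)_+\succeq\Sigma$. The covariance of $\tilde Y_A$ is $R=(\Sigma\vee a)_{AA}$. For $i\in T$, the representation in (b) holds with
$$\sigma_i^2=K_{ii},\qquad g_i=Z_i/\sigma_i,\qquad\eta_i=\sum_{j\in T,\,j<i}\frac{K_{ij}}{\sigma_j}g_j,\qquad V_i=K_{iA}K_{AA}^{-1}Z_A+U_i.$$
This also gives $\sigma_i^2\ge0.95x_i$ and the last assertion of the lemma.

**Proof of (a).** For $i\in A$ and $y\ge0$,
$$(y\vee a)-x_i\le\frac{\chi(y)-\chi(x_i)}{\chi'(x_i)}.$$
For $y\ge a$ this is convexity of $\chi$. For $y<a$ it follows from $x_i-\chi(x_i)/\chi'(x_i)=\frac{50}{51}(x_i\wedge\delta)\ge a$. Integrating against $\nu_i$ gives $R_{ii}\le x_i$.

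The numbers $\sigma_i^{-1}$ are the diagonal entries of the inverse Cholesky factor of $R$. Their sum is at most the nuclear norm of that matrix, which is $\operatorname{tr}R^{-1/2}$. Let $\zeta(y)=(y\vee a)^{-1/2}$. Jensen's inequality in an eigenbasis of $R$ gives
$$\operatorname{tr}R^{-1/2}\le\sum_{i\in A}\zeta(\Sigma)_{ii}.$$
The function $-\zeta'/\chi'$ vanishes below $a$, jumps upward at $a$, and has derivative $O(y^{-5/2})$ above $a$. So $C\theta-\zeta$ is $\chi$-convex for a suitable $C$. Hence $\zeta(\Sigma)_{ii}-x_i^{-1/2}\le CB_i$ for $i\in A$, proving (a).

**Proof that $\sigma_i^2+8s_i\le x_i$.** Let $i\in T$. By (11),
$$s_i\le\frac1{a_i}\sum_{j<i}K_{ij}^2+\mathbb EU_i^2\le\int\Big[\frac{(f_i(y)-x_i)^2}{0.95x_i}+(y-\delta)_+\Big]d\nu_i(y).$$
Also $\sigma_i^2=\int f_i\,d\nu_i$. It therefore suffices to prove
$$f_i(y)-x_i+\frac{9(f_i(y)-x_i)^2}{x_i}+8(y-\delta)_+\le\frac{\chi(y)-\chi(x_i)}{\chi'(x_i)}, \tag{12}$$
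because the right side has $\nu_i$-integral zero.

Both sides of (12) vanish at $y=x_i$. With $v=y/x_i$, their derivatives on $[0.95x_i,\delta]$ are $1+18(v-1)$ and $v^{50}$. For $v\ge1$ the second is at least the first. For $0.95\le v\le1$ it is at most the first, by convexity and $0.95^{50}<0.1$. This proves (12) on $[0.95x_i,\delta]$. Above $\delta$, the derivatives are $8$ and at least $2^{50}$. Below $0.95x_i$, the left side equals $-0.0275x_i$, while the right side is at least $-x_i/51$.

**Proof that $\sum_T\mathbb EV_i^2\le CB$.** We have $B_i=\int\beta_i\,d\nu_i$, where
$$\beta_i(y)=\int_{x_i}^y[\omega(v)-\omega(x_i)]\chi'(v)\,dv\ge0.$$
On $[a,\delta]$, both $\omega'$ and $\chi'$ are bounded below by positive constants. Hence
$$\mathbf 1_{\{y\le a\}}+(y\wedge\delta-x_i\wedge\delta)^2\le C\beta_i(y)\quad(i\in A),\qquad (y-\delta)_+\le C\beta_i(y)\quad(i\in T).$$
The second bound gives $\sum_T\mathbb EU_i^2\le CB$. The first gives, for $y\le a$,
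$$\|(\Sigma\wedge\delta)_{AT}\|_{HS}^2\le\sum_{i\in A}\operatorname{Var}_{\nu_i}(\,\cdot\wedge\delta)\le CB,\qquad 
\|(P_yQ_yP_y)_{AT}\|_{HS}^2\le\sum_{i\in A}\nu_i([0,a])\le CB.$$
Thus $\|K_{AT}\|_{HS}^2\le CB$. The claim follows from $\sum_T\mathbb EV_i^2\le a^{-1}\|K_{AT}\|_{HS}^2+\sum_T\mathbb EU_i^2$. ∎

### 4.5 The cost of dependence

Suppose $2\le m\le n-2$, and fix $t_*\ge1/4$. In the $x$-system, let $I_i$ be the smallest interval containing $t_*$, $\tau_{m+1}^{(i)}$ and $\tau_{m-1}^{(i)}$. Put
$$\gamma=\max_i\Big(\|\tau_m^{(i)}-t_*\|_{L^2}+\int_0^\infty\sqrt{u\,\mathbb P(u\in I_i)}\,du\Big).$$

**Lemma 8.** *We have $F\le G(x)+C\gamma B$. If $\lambda_1\le\delta/2$, then $F\le G(x)$ for every $1\le m<n$.*

*Proof.* The function $y\mapsto S(y_1^2,\dots,y_n^2)$ is convex. So replacing $Y$ by $\tilde Y$ can only increase $F$.

We couple $\tilde Y$ to an $x$-system. For $i\in T$, put $\xi_i=g_i^2$. For $i\in A$, obtain $\xi_i$ from $\tilde Y_i^2$ by applying its conditional distribution function given $\tilde Y_1,\dots,\tilde Y_{i-1}$, followed by the quantile function of $\xi$. Each such $\xi_i$ is independent of the earlier coordinates of $\tilde Y$. Thus $\xi_1,\dots,\xi_n$ are independent copies of $\xi$.

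Let $W_i=x_i\xi_i$, and let $\tau=(\tau_m+\tau_{m+1})/2$ be computed from $W$. By (2),
$$F-G(x)\le\sum_i\ell_i,\qquad\ell_i=\mathbb E[(\tilde Y_i^2-\tau)_+-(W_i-\tau)_+]. \tag{13}$$

**Indices $i\in A$.** If $\tau$ is replaced by $t_*$, then $\ell_i$ becomes $\psi_{t_*}(\operatorname{Var}\tilde Y_i)-\psi_{t_*}(x_i)\le0$. Since $\tau\in I_i$,
$$\ell_i\le\mathbb E\int_{I_i}\big|\mathbf 1_{\{\tilde Y_i^2>u\}}-\mathbf 1_{\{W_i>u\}}\big|\,du.$$

Let $M=\mathbb E[\tilde Y_i\mid\tilde Y_1,\dots,\tilde Y_{i-1}]$ and $\sigma=\sigma_i$. Condition on $M$ and $(\xi_j)_{j\ne i}$. These determine $I_i$ and are independent of $\xi_i$. Both $\tilde Y_i^2$ and $W_i$ are then increasing functions of $\xi_i$. So the conditional mean of the integrand is
$$\Delta(u)=\big|\mathbb P(|M+\sigma g|\le\sqrt u\mid M)-\mathbb P(\sqrt{x_i}\,|g|\le\sqrt u)\big|.$$
The first probability lies between $e^{-M^2/2\sigma^2}\,\mathbb P(\sigma|g|\le\sqrt u)$ and $\mathbb P(\sigma|g|\le\sqrt u)$. The density of $|g|$ is at most $1$. Therefore
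$$\Delta(u)\le\sqrt u\,(\sigma^{-1}-x_i^{-1/2})+\frac{\sqrt u}{\sigma}\min\Big(1,\frac{M^2}{2\sigma^2}\Big).$$

Put $v=x_i/\sigma^2-1\ge\mathbb EM^2/\sigma^2$. Since $M$ is Gaussian, the minimum has $L^2$ norm at most $\min(1,v)\le4[1-(1+v)^{-1/2}]$. Thus $\|\Delta(u)\|_{L^2}\le5\sqrt u\,(\sigma^{-1}-x_i^{-1/2})$. By Cauchy–Schwarz,
$$\ell_i\le5\gamma\,(\sigma_i^{-1}-x_i^{-1/2}). \tag{14}$$

**Indices $i\in T$.** Drop the index from $\sigma_i,g_i,\eta_i,V_i,s_i$, and put $t=\tau_m^{(i)}$. If $W_i\le t$, then $\tau\ge(W_i+t)/2$. If $W_i>t$, then $\tau\le(W_i+t)/2$. In both cases, for every $y$,
$$(y-\tau)_+-(W_i-\tau)_+\le\tfrac12[(2y-W_i-t)_+-(W_i-t)_+].$$
Also $2\tilde Y_i^2-W_i\le2\tilde Y_i^2-\sigma^2g^2\le(\sigma g+2\eta+2V)^2$.

The variable $g$ is independent of $(\eta,V,t)$. Shifting it by $w$ multiplies its density by $e^{wg-w^2/2}$, whose even part is at most $\cosh(wg)$. Taking $w=2(\eta+V)/\sigma$ gives
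$$2\ell_i\le\mathbb E[H\cosh(k(\eta+V))]-\mathbb E\psi_t(x_i),\qquad H=(\sigma^2g^2-t)_+,\quad k=2g/\sigma. \tag{15}$$

Fix $g$, and write $\mathbb E'$ for expectation over everything else. Condition on $(\tilde Y_A,V)$, and write $\eta=\sum_j\alpha_jg_j$. Averaging over the signs of the $g_j$ leaves $H$ unchanged and replaces the hyperbolic cosine by
$$\cosh(kV)\prod_j\cosh(k\alpha_jg_j).$$
The product is increasing in each $\xi_j$, while $H$ is decreasing. Harris's inequality gives
$$\mathbb E'[H\cosh(k(\eta+V))]\le e^{k^2\mathbb E\eta^2/2}\,\mathbb E'[H\cosh(kV)].$$

Let $v=\mathbb EV^2$. Then $\cosh(kV)$ has mean $e^{k^2v/2}$ and standard deviation $(e^{k^2v}-1)/\sqrt2\le k^2ve^{k^2v}$. For $y\ge0$ we have
$$|(y-t)_+-(y-t_*)_+|\le y\,|t-t_*|/t_*,$$
so $H$ has standard deviation at most $4\gamma\sigma^2g^2$. Put $\rho=4s/\sigma^2$; Lemma 7(b) gives $\rho\le1/38$. Bounding the covariance of $H$ and $\cosh(kV)$ by Cauchy–Schwarz, we obtain
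$$\mathbb E'[H\cosh(k(\eta+V))]\le e^{\rho g^2/2}\,\mathbb E'H+16\gamma v\,g^4e^{\rho g^2}.$$

Now integrate over $g$. The last term contributes at most $C\gamma v$. The first contributes
$$(1-\rho)^{-1/2}\,\mathbb E\psi_t\Big(\frac{\sigma^2}{1-\rho}\Big)\le\mathbb E\psi_t\Big(\frac{\sigma^2}{(1-\rho)^{3/2}}\Big)\le\mathbb E\psi_t(\sigma^2+8s)\le\mathbb E\psi_t(x_i).$$
Here we used $q\psi_t(y)\le\psi_t(qy)$ for $q\ge1$, and $(1-\rho)^{-3/2}\le1+2\rho$. By (15),
$$\ell_i\le C\gamma\,\mathbb EV_i^2, \tag{16}$$
and $\ell_i\le0$ if $V_i=0$.

Sum (14) and (16), and apply Lemma 7. If $\lambda_1\le\delta/2$, then $A=\varnothing$ and $V=0$, so every $\ell_i\le0$. In that case neither $I_i$ nor $\gamma$ is needed. ∎

### 4.6 Conclusion

Scale so that $t_m=1$. Assume that $F\ge G(\lambda)$ and that $D=D_m$ is large. Note that $\min(m,n-m)\ge D$. We show that $\Sigma$ is diagonal, which proves both the inequality and the equality case.

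By Lemma 5, there is $t_*\in(1/4,2)$ with $\mu_x(t_*)=m$, and $\mu_x(3)\le m-D/80$. For $0<h<1/8$, convexity of $\mu_x$ gives
$$\mu_x(t_*+h)\le m-hD/240,\qquad\mu_x(t_*-h)\ge m+hD/240.$$
Fix $h$ and put $b=hD/500$. For large $D$, Lemma 4 gives, for every $i$ and every $j\in\{m-1,m,m+1\}$,
$$\mathbb P(\tau_j^{(i)}>u)\le\Big(\frac{t_*+h}{u}\Big)^b,\qquad\mathbb P(\tau_j^{(i)}\le u)\le\Big(\frac{u}{t_*-h}\Big)^b\qquad(u>0).$$
Letting $D\to\infty$ and then $h\to0$ shows that $\gamma\to0$, uniformly in $n$, $m$ and $\Sigma$.

So $C\gamma\le c_0$ once $D$ exceeds an absolute constant $C_0$. Lemmas 6 and 8 then give
$$F\le G(x)+c_0B\le G(\lambda),$$
and the last inequality is strict unless $\Sigma$ is diagonal. Since $F\ge G(\lambda)$, $\Sigma$ is diagonal.

It remains to check criterion (1). Put $s=\sum_{i\le m}(1-p_i)=\sum_{i>m}p_i$. Then $D_m\ge p_ms+(1-p_m)s=s$. If $t_m\le\lambda_{m+j}$, then $s\ge j\,\mathbb P(\xi>1)$. Otherwise $s\ge j\,\mathbb P(\xi\le\lambda_{m+j}/\lambda_{m+1-j})$. In both cases
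$$D_m\ge0.3\,j\sqrt{\lambda_{m+j}/\lambda_{m+1-j}},$$
so (1) implies $D_m>C_0$. ∎

## 5. Proof of Theorem 2

Let $m_0=\lceil4C_0\sqrt\kappa\rceil$. If $\min(m,n-m)\ge m_0$, then (1) holds with $j=m_0$. Two cases remain.

**The case $m<m_0$.** Scale so that $\lambda_1=\delta/2$. Along the path every $z_i$ is at least $\delta/(2\kappa)$. Hence, for large $n$,
$$\mu_z(1/4)\ge n\,\mathbb P\big(\xi>\kappa/(2\delta)\big)\ge m+2001.$$
Lemmas 6 and 8 give $F\le G(x)\le G(\lambda)$.

**The case $k=n-m<m_0$.** Scale the spectrum into $[1,\kappa]$, and put $\sigma_i^2=\operatorname{Var}(Y_i\mid Y_1,\dots,Y_{i-1})$. Given the earlier coordinates, $Y_i^2$ is stochastically at least $\sigma_i^2\xi$. The sequential quantile coupling therefore gives
$$E_m(e)\ge\bar G(\sigma_1^2,\dots,\sigma_n^2),\qquad\bar G(z)=\sum_iz_i-G(z).$$

By Weyl's inequalities for the Cholesky factor, $(\log\sigma_i^2)$ is majorized by $(\log\lambda_i)$. So it suffices to show that $\bar G$ is Schur-concave in the variables $\log z_i$ on $[1,\kappa]^n$. We have $z_i\partial_i\bar G=z_i(1-\varphi_i(z_i))$. By (10), it is enough that each function $y\mapsto y(1-\varphi_i(y))$ be nonincreasing on $[1,\kappa]$.

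By (4), its derivative is $\mathbb E\,q(\tau_m^{(i)}/y)$, where
$$q(s)=\mathbb E[\xi;\,\xi\le s]-(2\pi)^{-1/2}s^{3/2}e^{-s/2}.$$
We have $q\le1$, and $q(s)\sim-\frac13(2\pi)^{-1/2}s^{3/2}$ as $s\to0$. Thus $q(s)\le-cs^{3/2}$ on some interval $(0,s_0]$.

The variable $\tau_m^{(i)}$ is the $k$-th smallest of $n-1$ independent variables $z_j\xi_j$. A union bound gives $\mathbb P(\tau_m^{(i)}\ge1/(4n^2))\ge1/2$. Since $k<m_0$, a binomial tail bound shows that $\mathbb P(\tau_m^{(i)}>s_0)$ is exponentially small in $n$, uniformly in $z$. The derivative is therefore at most $-c_\kappa n^{-3}+C_\kappa e^{-c_\kappa n}$, which is negative for large $n$. ∎

## 6. Nonlinear complexity of additive random fields

For $0<\varepsilon<1$, let $n^*(\varepsilon)$ be the least $m$ such that $E_m(e)\le\varepsilon^2\operatorname{tr}\Sigma$ for some orthonormal basis $e$. Let $n^{KL}(\varepsilon)$ be the corresponding number for the KL basis. Theorem 3 gives, for every Gaussian element,
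$$n^*(\varepsilon)\le n^{KL}(\varepsilon)\le n^*(\varepsilon)+1.$$

Now let $Y_d(t)=\sum_{j\le d}X_j(t_j)$ be Gaussian additive fields in $L_2([0,1]^d)$ satisfying the hypotheses of [KZ, Theorem 2]. We need only the following facts from that theorem, its proof, and [KZ, Proposition 1]. Remove the eigenvalue belonging to the constant function. Call the remaining eigenvalues $\bar\lambda_{d,i}$ and their sum $\bar\Lambda_d$. There are $\varepsilon_0\in(0,1]$ and real numbers $a_d$ such that:

- $\bar\Lambda_d/\mathbb E\|Y_d\|^2\to\varepsilon_0^2$ and $M_d:=e^{a_d}\bar\Lambda_d\to\infty$;
- the probability measures with mass $\bar\lambda_{d,i}/\bar\Lambda_d$ at $-\log\bar\lambda_{d,i}-a_d$ converge weakly to a probability measure $\pi$ on $\mathbb R$.

For $u>0$, define
$$\mathcal N(u)=\int e^y\,\mathbb P(\xi>ue^y)\,d\pi(y),\qquad\mathcal Q(u)=\int\mathbb E[\xi;\,\xi\le ue^y]\,d\pi(y).$$
Both are continuous. The function $\mathcal N$ is strictly decreasing, and $\mathcal Q$ increases strictly from $0$ to $1$.

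**Corollary 9.** *For each $\varepsilon\in(0,\varepsilon_0)$, we have $n_d^*(\varepsilon)=n_d^{KL}(\varepsilon)$ for all large $d$, and*
$$n_d^*(\varepsilon)\sim M_d\,\mathcal N\big(\mathcal Q^{-1}(\varepsilon^2/\varepsilon_0^2)\big),\qquad d\to\infty.$$

*Proof.* Both integrands above are bounded and continuous in $y$. Consider the threshold $ue^{-a_d}$. By weak convergence, the expected number of squared KL coefficients above it is asymptotic to $M_d\mathcal N(u)$. The expected sum of those below it is asymptotic to $\bar\Lambda_d\mathcal Q(u)$. The removed eigenvalue contributes at most $1$ to the first quantity and at most $u\bar\Lambda_d/M_d$ to the second. By monotonicity, the convergence is locally uniform in $u$.

Hence, if $m_d/M_d\to\mathcal N(u)$, then $e^{a_d}t_{m_d}\to u$ and $\mathcal L_{m_d}/\bar\Lambda_d\to\mathcal Q(u)$. In the same way,
$$D_{m_d}/M_d\to\int e^y\,\mathbb P(\xi>ue^y)\,\mathbb P(\xi\le ue^y)\,d\pi(y)>0.$$
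By (5) and (6), $\mathcal L_m\le\inf_eE_m(e)\le r_m\le\mathcal L_{m-1}$. This gives the asymptotics. At $m=n_d^*(\varepsilon)$ the effective dimension tends to infinity, so Theorem 1 gives $n_d^*=n_d^{KL}$ for large $d$. ∎

For example, take the Korobov fields of [KZ, Theorem 4] with $\tau=0$. Then $\pi$ is the point mass at $0$ and $M_d\sim2d$. At $\varepsilon^2=\varepsilon_0^2/2$, linear approximation needs asymptotically $d$ terms. Nonlinear KL approximation needs about $0.25\,d$ terms, and for large $d$ no orthonormal basis needs fewer.
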